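\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\title[degree and height growth by inclusion--exclusion]{degree and height growth in partially commutative semigroups by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hindes's asymptotics for degree and height growth in partially commutative semigroups of endomorphisms. To do this, we apply one inclusion--exclusion identity to the Dirichlet series of both degrees and heights. No normal forms, transfer matrices or Perron--Frobenius theory are needed. As a by-product, we obtain a necessary and sufficient condition for the degree asymptotic, valid for every commutation graph.
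\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $\cS$ be a semigroup of endomorphisms of a variety over a number field, and let $P$ be an algebraic point. Counting the maps $F\in\cS$ for which $F(P)$ has height at most $x$ is a dynamical version of counting rational points of bounded height. Bell, Hindes and Zhong \cite{BHZ} obtained an asymptotic of the shape $cx^\rho$ for free polarized semigroups, and Hindes \cite{Hindes} recently extended it to semigroups in which some of the generators commute. In this paper we give a simpler proof of the latter result.

We need a few definitions. Let $\cG$ be a simple graph with vertex set $A=\{f_1,\dots,f_r\}$. The \textbf{\emph{partially commutative semigroup}} with \textbf{\emph{commutation graph}} $\cG$ is
\[\cS=\langle A\mid fg=gf\text{ whenever $f$ and $g$ are adjacent in $\cG$}\rangle.\]
We write $\overline{\cG}$ for the complement of $\cG$. Suppose that $\cS$ consists of endomorphisms of a projective variety $V$. Then $\cS$ is \textbf{\emph{polarized}} by an ample invertible sheaf $\cL$ if each $F\in\cS$ satisfies $F^*\cL\cong\cL^{\otimes d(F)}$ for an integer $d(F)\geq2$. A point $P$ is \textbf{\emph{preperiodic}} if $G(F(P))=F(P)$ for some $G\in\cS$ and $F\in\cS\cup\{\mathrm{Id}_V\}$. The following is \cite[Theorem 1.1]{Hindes}.

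\begin{thm}[Hindes]\label{thm:main}
Let $\cS$ be a finitely generated partially commutative semigroup with $\overline{\cG}$ connected. Let $d:\cS\to\mathbb{Z}_{\geq2}$ be a multiplicative function whose values are not all powers of one integer. Then there exist $c,\rho>0$ with
\begin{equation}\label{eq:d-count}
\#\{F\in\cS: d(F)\leq x\}=cx^\rho+o(x^\rho).
\end{equation}
For semigroups of endomorphisms, this covers the following choices of $d$:
\begin{enumerate}
\item[\textup{(1)}] the degree, if the generators are finite maps of degree at least $2$;
\item[\textup{(2)}] the exponent in $F^*\cL\cong\cL^{\otimes d(F)}$, if $\cS$ is polarized by $\cL$;
\item[\textup{(3)}] the local degree at a common super-attracting fixed point of finite maps.
\end{enumerate}
In case \textup{(2)}, suppose that $\cS$ and $\cL$ are defined over a number field $K$, and let $h_\cL\geq0$ be a Weil height for $\cL$. Then for each non-preperiodic $P\in V(\overline K)$ there exists $c(P,\cL)>0$ such that, with the same $\rho$,
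\begin{equation}\label{eq:h-count}
\#\{F\in\cS: h_\cL(F(P))\leq x\}=c(P,\cL)x^\rho+o(x^\rho).
\end{equation}
\end{thm}

The proof in \cite[\S\S2--5]{Hindes} uses the Cartier--Foata normal form to turn elements of $\cS$ into walks on a strongly connected graph of cliques. Walks with a prescribed ending are counted using transfer matrices and Perron--Frobenius theory. Heights are then approximated by degrees on finer and finer partitions of $\cS$ into suffix classes.

We use none of these steps. Instead, we multiply the height zeta function by the Dirichlet polynomial
\[\mu(s)=\sum_{C\text{ a clique of }\cG}(-1)^{|C|}\prod_{f\in C}d(f)^{-s}.\]
By inclusion--exclusion, the product is holomorphic for $\Re s>\rho-1$, where $\rho$ is the largest real zero of $\mu$. The same inclusion--exclusion shows that $\rho$ is a simple zero and the only zero on its vertical line. One application of the Wiener--Ikehara theorem then gives both \eqref{eq:d-count} and \eqref{eq:h-count}, with $c=1/(\rho\mu'(\rho))$. The only other results we quote are Landau's theorem and the functoriality and Northcott properties of heights. The original proof relies on all four of these as well.

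\begin{remark}
Our ingredients have the following antecedents. The inclusion--exclusion in Lemma \ref{lem:sieve} is the M\"obius inversion of Cartier and Foata \cite{CF}, in the form given by Viennot \cite{Viennot}. Proposition \ref{prop:zeros} is a weighted analog of known facts about the smallest root of a clique polynomial \cite{GS,KMM,Csikvari}; see also \cite[\S4]{AM} for the slower growth of submonoids and \cite{McMullen} for weighted growth rates. Like Csikv\'ari \cite{Csikvari}, we exploit the signs of the coefficients in a quotient of clique polynomials. The unweighted form of \eqref{eq:pyramids} is the count of pyramidal traces used by Abbes and Jug\'e \cite[\S\S1.3--1.4]{AJ}.

On the arithmetic side, Lemma \ref{lem:heights} combines Tate's telescoping with the pigeonhole argument of \cite[Lemma 2.11]{BHZ}. The mean value estimate in the proof of Theorem \ref{thm:H} appears, for free semigroups and at the single point $s=\rho$, in \cite[Lemma 2.12]{BHZ}. Using such an estimate to continue a Dirichlet series is familiar from the theory of automatic sequences \cite{AMP}. We prove everything we need from these sources.
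\end{remark}

The argument also determines what happens when $\overline{\cG}$ is disconnected, which answers the question in \cite[Remark 1.9]{Hindes} for degrees. Let $A_1,\dots,A_k$ be the vertex sets of the components of $\overline{\cG}$, and let $\rho_j$ be the abscissa of convergence of $\sum_{F\in\langle A_j\rangle}d(F)^{-s}$.

\begin{cor}\label{cor:general}
Let $\cS$ be any finitely generated partially commutative semigroup, and let $d:\cS\to\mathbb{Z}_{\geq2}$ be multiplicative. Then \eqref{eq:d-count} holds for some $c,\rho>0$ if and only if $\max_j\rho_j$ is attained at exactly one index $j$ and, for this index, the numbers $d(f)$ with $f\in A_j$ are not all powers of one integer. Under this condition, the height statement of Theorem \ref{thm:main} holds as well.
\end{cor}

The paper is organized as follows. Section \ref{sec:cliques} contains the inclusion--exclusion identity and locates the zeros of $\mu$. In Section \ref{sec:heights} we prove a counting theorem for almost multiplicative functions and deduce Theorem \ref{thm:main}. Section \ref{sec:general}, which is not needed for the main theorem, proves Corollary \ref{cor:general}.

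\section{Counting with Cliques}\label{sec:cliques}
\subsection{Preliminaries}
We first state the two analytic results that we use.

\smallskip
\noindent\textbf{Landau's theorem} \cite[Theorem 1.7]{MV}. \emph{A Dirichlet series with nonnegative coefficients and finite abscissa of convergence $\rho$ has no holomorphic continuation to a neighborhood of $\rho$.}

\smallskip
\noindent\textbf{The Wiener--Ikehara theorem} \cite[\S8.3]{MV}. \emph{Let $\lambda_1,\lambda_2,\ldots\geq1$ and $\rho,R>0$ be real numbers. Suppose that $\sum_j\lambda_j^{-s}$ converges for $\Re s>\rho$ and that $\sum_j\lambda_j^{-s}-R/(s-\rho)$ extends continuously to $\Re s\geq\rho$. Then $\#\{j:\lambda_j\leq x\}\sim (R/\rho)x^\rho$.}

\smallskip
\noindent The latter is usually stated for $\rho=1$; the general case follows on replacing $\lambda_j$ by $\lambda_j^\rho$.

From now on, $\cS$ is partially commutative on $A$ and $d:\cS\to\mathbb{Z}_{\geq2}$ is multiplicative. We work in the monoid $\cM=\cS\sqcup\{1\}$, with $d(1)=1$. Its elements are words in $A$ up to \emph{swaps}, where a swap exchanges two consecutive letters that are adjacent in $\cG$. The letter $C$ always denotes a \emph{clique}, that is, a possibly empty set of pairwise adjacent vertices of $\cG$. We identify $C$ with the product of its elements in $\cM$.

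Call a letter $f$ \emph{initial} in a word if it occurs there and is adjacent in $\cG$ to every letter preceding its first occurrence. Swaps preserve this property, so each $F\in\cM$ has a well-defined set $I(F)$ of initial letters. This set is a clique, and it is empty only when $F=1$.

\begin{lem}\label{lem:sieve}
The monoid $\cM$ is left cancellative. Moreover, if $T\subseteq A$ and $\phi:\cM\to\mathbb{C}$ is absolutely summable, then
\[\sum_{C\subseteq T}(-1)^{|C|}\sum_{F\in\cM}\phi(CF)=\sum_{\substack{F\in\cM\\ I(F)\cap T=\varnothing}}\phi(F).\]
\end{lem}
\begin{proof}
If two words containing $f$ differ by a swap, then after deleting the first $f$ from each they are equal or differ by a swap. Hence $fF=fG$ implies $F=G$.

Next, $F\in C\cM$ if and only if $C\subseteq I(F)$, because initial letters can be swapped to the front. The inner sum on the left is therefore the sum of $\phi(F)$ over all $F$ with $C\subseteq I(F)$. Since every subset of $I(F)$ is a clique, the total coefficient of $\phi(F)$ is $\sum_{C\subseteq I(F)\cap T}(-1)^{|C|}$, which is $1$ if $I(F)\cap T=\varnothing$ and $0$ otherwise.
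\end{proof}

\subsection{Generating Functions and Zeros}
For $T\subseteq A$, put
\[Z(s)=\sum_{F\in\cM}d(F)^{-s},\qquad \mu_T(s)=\sum_{C\subseteq T}(-1)^{|C|}d(C)^{-s},\qquad \mu=\mu_A.\]
Let $\rho$ be the abscissa of convergence of $Z$. Then $0\leq\rho\leq\log_2r$, since $\cM$ is infinite and the $r^n$ words of length $n$ each have $d\geq2^n$. Wherever $Z(s)$ converges absolutely, Lemma \ref{lem:sieve} gives
\begin{equation}\label{eq:muZ}
\mu_T(s)Z(s)=\sum_{I(F)\cap T=\varnothing}d(F)^{-s},\qquad\text{and in particular}\qquad\mu(s)Z(s)=1.
\end{equation}
Thus $\mu$ has no zeros with $\Re s>\rho$, and $\mu(\rho)=0$ by Landau's theorem.

\begin{prop}\label{prop:zeros}
Suppose that $\overline{\cG}$ is connected and that $d(f_1),\dots,d(f_r)$ are not all powers of one integer. Then
\begin{equation}\label{eq:star}
\rho>0,\qquad\mu'(\rho)>0,\qquad\mu(\rho+it)\neq0\ \text{ for all real $t\neq0$}.
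\end{equation}
\end{prop}
\begin{proof}
Necessarily $r\geq2$. Since $\overline{\cG}$ is connected, we can number the generators so that each $f_j$ with $j\geq2$ is non-adjacent in $\cG$ to at least one of $f_1,\dots,f_{j-1}$. Put $W_k=f_1\cdots f_k$ and $A_0=\{f_2,\dots,f_r\}$. Let $\cM_0$ be the submonoid generated by $A_0$, and let $Z_0(s)=\sum_{F\in\cM_0}d(F)^{-s}$. Swaps do not change the letters of a word, so $\cM_0$ is itself partially commutative on $A_0$, and \eqref{eq:muZ} applies to it.

\underline{Step 1.} We show that $Z_0(\rho)<\infty$. By our numbering, $I(W_rF)=\{f_1\}$ for every $F\in\cM$. For real $s>\rho$, take $T=A_0$ in \eqref{eq:muZ} and keep only the terms indexed by $W_r\cM$. This gives
\[\mu_{A_0}(s)Z(s)\geq d(W_r)^{-s}Z(s),\qquad\text{so}\qquad Z_0(s)=\frac1{\mu_{A_0}(s)}\leq d(W_r)^s.\]
Letting $s\downarrow\rho$ proves the claim. Since $\cM_0$ is infinite, it follows that $\rho>0$.

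\underline{Step 2.} Let $N\subseteq A_0$ be the set of neighbors of $f_1$ in $\cG$. Sorting cliques according to whether they contain $f_1$, we have $\mu(s)=\mu_{A_0}(s)-d(f_1)^{-s}\mu_N(s)$. Multiply by $Z_0(s)$ and apply \eqref{eq:muZ} to $\cM_0$. By Step 1 this is valid on the closed half-plane $\Re s\geq\rho$, and it gives
\begin{equation}\label{eq:pyramids}
\mu(s)Z_0(s)=1-\sum_{U\in\cU}d(U)^{-s},\qquad\cU=\{f_1F: F\in\cM_0,\ I(F)\cap N=\varnothing\}.
\end{equation}
The set $\cU$ contains every $W_k$, because a letter $f_j\in I(f_2\cdots f_k)\cap N$ would be adjacent to all of $f_1,\dots,f_{j-1}$. As $\mu(\rho)=0$, we may rewrite \eqref{eq:pyramids} as
\[\mu(s)Z_0(s)=\sum_{U\in\cU}\bigl(d(U)^{-\rho}-d(U)^{-s}\bigr)\qquad(\Re s\geq\rho),\]
and here every term has nonnegative real part.

For real $s>\rho$, keep only the term $U=f_1$, divide by $s-\rho$, and let $s\downarrow\rho$. We obtain $\mu'(\rho)Z_0(\rho)\geq d(f_1)^{-\rho}\log d(f_1)$, so $\mu'(\rho)>0$.

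Finally, suppose that $\mu(\rho+it)=0$ with $t\neq0$. Then every term has real part zero at $s=\rho+it$, so $d(W_k)^{it}=1$ for all $k$. Hence $\log d(f_k)\in(2\pi/t)\mathbb{Z}$ for all $k$, and the $d(f_k)$ generate a cyclic subgroup of $\mathbb{Q}_{>0}$. Its generator $q>1$ is an integer, since a positive power of $q$ equals $d(f_1)$. Thus all the $d(f_k)$ are powers of one integer, a contradiction.
\end{proof}

\section{Height Zeta Functions}\label{sec:heights}
\subsection{The Growth of an Almost Multiplicative Function}
The next result counts degrees and heights at the same time.

\begin{thm}\label{thm:H}
Assume \eqref{eq:star}. Let $H:\cM\to[1,\infty)$, and suppose that there are constants $a,b,B>0$ such that for all $f\in A$ and $F\in\cM$:
\begin{enumerate}
\item[\textup{(1)}] $|H(fF)-d(f)H(F)|\leq B$;
\item[\textup{(2)}] $a\,d(F)\leq H(F)\leq b\,d(F)$.
\end{enumerate}
Then $\#\{F\in\cM:H(F)\leq x\}\sim c_Hx^\rho$ for some $c_H>0$.
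\end{thm}
\begin{proof}
By (2), the series $Z_H(s)=\sum_{F\in\cM}H(F)^{-s}$ converges absolutely for $\Re s>\rho$. For such $s$, Lemma \ref{lem:sieve} with $T=A$ says that $\sum_C(-1)^{|C|}\sum_FH(CF)^{-s}=H(1)^{-s}$. Therefore
\begin{equation}\label{eq:E}
\mu(s)Z_H(s)=H(1)^{-s}+\sum_C(-1)^{|C|}\sum_{F\in\cM}\Bigl(\bigl(d(C)H(F)\bigr)^{-s}-H(CF)^{-s}\Bigr).
\end{equation}
Put $u=d(C)H(F)$ and $v=H(CF)$. Applying (1) at most $r$ times gives $|u-v|\leq B'$ for a constant $B'$ independent of $C$ and $F$, and (2) gives $u,v\geq a\,d(F)$. Hence, for $\Re s>-1$,
\[|u^{-s}-v^{-s}|=\Bigl|s\int_u^vy^{-s-1}\,dy\Bigr|\leq B'|s|\bigl(a\,d(F)\bigr)^{-\Re s-1}.\]
So the right side of \eqref{eq:E} converges locally uniformly on $\Re s>\rho-1$ to a holomorphic function $E(s)$. For real $s>\rho$ we have $E(s)=Z_H(s)/Z(s)\geq b^{-s}$ by (2), and thus $E(\rho)>0$.

By \eqref{eq:star}, the only singularity of $Z_H=E/\mu$ on $\Re s\geq\rho$ is a simple pole at $\rho$, with residue $E(\rho)/\mu'(\rho)>0$. The Wiener--Ikehara theorem gives the result, with $c_H=E(\rho)/(\rho\mu'(\rho))$.
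\end{proof}

\subsection{Heights Along Non-Preperiodic Orbits}
Now let $\cS$ be polarized by $\cL$ over a number field $K$, and let $1\in\cM$ act as the identity. The function $h=\max\{1,h_\cL\}$ is again a Weil height for $\cL$. We use two of its standard properties \cite[Theorem B.3.2]{HS}. By functoriality, there is a $B>0$ such that
\begin{equation}\label{eq:functorial}
|h(f(Q))-d(f)h(Q)|\leq B\qquad\text{for all $f\in A$ and $Q\in V(\overline K)$}.
\end{equation}
By Northcott's theorem, $V$ has only finitely many points of bounded height over any given number field.

\begin{lem}\label{lem:heights}
If $P\in V(\overline K)$ is not preperiodic, then $H(F)=h(F(P))$ satisfies conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:H}.
\end{lem}
\begin{proof}
Condition (1) is a case of \eqref{eq:functorial}. Since $d(f)\geq2$, that inequality also gives
\[h(f(Q))-B\geq d(f)(h(Q)-B)\qquad\text{and}\qquad h(f(Q))+B\leq d(f)(h(Q)+B).\]
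Iterating, we find for all $F\in\cM$ that
\begin{equation}\label{eq:tate}
d(F)(h(Q)-B)\leq h(F(Q))\leq d(F)(h(Q)+B).
\end{equation}
Taking $Q=P$ gives the upper bound in (2).

For the lower bound, enlarge $K$ so that $P\in V(K)$. Let $n$ be the number of $Q\in V(K)$ with $h(Q)\leq B+1$, and let $D=\max_{f\in A}d(f)$. Write $F=g_m\cdots g_1$ with $g_i\in A$. If $m<n$, then $H(F)\geq1\geq D^{-n}d(F)$. If $m\geq n$, then the $n+1$ points $Q_j=g_j\cdots g_1(P)$ with $0\leq j\leq n$ are distinct, because $P$ is not preperiodic. One of them therefore has $h(Q_j)>B+1$, and \eqref{eq:tate} at $Q_j$ gives $H(F)\geq d(g_m\cdots g_{j+1})\geq D^{-n}d(F)$.
\end{proof}

\subsection{Proof of the Main Theorem}
It remains to combine the results above.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:zeros} gives \eqref{eq:star}, so Theorem \ref{thm:H} applies. Counting in $\cS$ rather than $\cM$ changes each count by at most one. The choice $H=d$, for which $E=1$, proves \eqref{eq:d-count} with $c=1/(\rho\mu'(\rho))$. This includes cases (1)--(3), since each of those functions is multiplicative under composition and takes values in $\mathbb{Z}_{\geq2}$. The choice of $H$ in Lemma \ref{lem:heights} proves \eqref{eq:h-count}, since the conditions $h\leq x$ and $h_\cL\leq x$ agree for $x\geq1$.
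\end{proof}

\section{Disconnected Complement Graphs}\label{sec:general}
Connectedness was used only to establish \eqref{eq:star}. For a general graph, we can test this condition one component at a time.

\begin{proof}[Proof of Corollary \ref{cor:general}]
A clique of $\cG$ is a union of arbitrary cliques, one from each $A_j$, so $\mu=\mu_{A_1}\cdots\mu_{A_k}$. By \eqref{eq:muZ} and Landau's theorem, $\mu_{A_j}$ vanishes at $\rho_j$, has no zeros with $\Re s>\rho_j$, and is positive for real $s>\rho_j$. In particular, $\rho=\max_j\rho_j$.

Suppose that the stated condition holds, with index $j$. Then Proposition \ref{prop:zeros} applies to $\mu_{A_j}$, while the other factors are positive at $\rho$ and nonzero on $\Re s=\rho$. Hence \eqref{eq:star} holds, and both asymptotics follow as in the proof of Theorem \ref{thm:main}.

Conversely, suppose that \eqref{eq:d-count} holds. Its exponent must be the abscissa $\rho$. As $\Re s\downarrow\rho$ with $\Im s$ fixed, partial summation gives
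\[\frac1{\mu(s)}=s\int_1^\infty\#\{F\in\cM:d(F)\leq x\}\,x^{-s-1}\,dx=\frac{cs}{s-\rho}+o\Bigl(\frac1{\Re s-\rho}\Bigr).\]
So $\rho$ is a simple zero of $\mu$ and the only zero on $\Re s=\rho$. The first fact shows that exactly one $\rho_j$ equals $\rho$. If the $d(f)$ with $f\in A_j$ were all powers of an integer $q$, then $\mu_{A_j}$ would also vanish at $\rho+2\pi i/\log q$, contradicting the second.
\end{proof}

\begin{remark}
For an elliptic curve $E$, Hindes constructs polarized semigroups on $E^3$ that are direct products of a free semigroup of rank $n$ and a free commutative semigroup, and reports numerical evidence for \eqref{eq:d-count} and \eqref{eq:h-count} \cite[Proposition 1.8 and Remark 1.9]{Hindes}. Corollary \ref{cor:general} proves both for $n\geq2$. Indeed, each central generator forms a component with $\rho_j=0$. The free generators form a component with $\rho_j>0$, and they satisfy $d(f_i)=u^2(uv)^{2i}$ for some coprime integers $u,v>1$. Hence $d(f_1)$ and $d(f_2)$ are not powers of one integer.
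\end{remark}

\end{document}
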